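\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{question}{Question}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}

\title{A short proof of the fractional smoothing effect\\
for conservation laws with discontinuous flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghoshal, Junca and Parmar proved that a scalar conservation law whose convex
flux jumps at $x=0$ regularizes bounded initial data into a fractional space
$BV^s$. We give a short proof of their theorem, with the same exponents and the
same estimate, starting from the definition of an entropy solution. The only
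outside input is the classical theory for a single convex flux, and the
interface is handled by one lemma on the refraction of characteristics. That
lemma also shows that the exponent can be improved: for $C^2$ fluxes the
interface causes no loss of regularity in space. This last conclusion
contradicts some blow-up examples in the literature, which we discuss.
\end{abstract}

\tableofcontents

\section{Introduction}

We study the regularity in space of the solution to
\begin{equation}\label{eq}
\left\{\begin{array}{rll}
u_t+f(u)_x&=0, & x>0,\ t>0,\\
u_t+g(u)_x&=0, & x<0,\ t>0,\\
u(x,0)&=u_0(x), & x\in\R,
\end{array}\right.
\end{equation}
where $u_0\in L^\infty(\R)$ and $f,g$ are strictly convex. Put $F(x,u)=f(u)$
for $x>0$ and $F(x,u)=g(u)$ for $x<0$. Solutions are understood in the sense of
Adimurthi and Gowda, who proved their existence and uniqueness.

\begin{definition}[{\bf Entropy solution}, \cite{AG}]\label{def:sol}
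A function $u\in C([0,\infty);L^1_{loc}(\R))$, bounded on bounded time
intervals, is an entropy solution of \eqref{eq} if:
\begin{enumerate}
\item $u_t+F(x,u)_x=0$ in the sense of distributions, and $u(\cdot,0)=u_0$;
\item Kru\v{z}kov's inequalities hold in $\{x>0\}$ and in $\{x<0\}$;
\item for almost every $t$, the traces $u^\pm(t)=u(0\pm,t)$ exist and
\begin{equation}\label{iec}
f'(u^+(t))\le 0\quad\text{or}\quad g'(u^-(t))\ge 0 .
\end{equation}
\end{enumerate}
\end{definition}

\subsection*{Structure of the paper}

After a review of earlier work, the results are stated in
Section~\ref{sec:main}. Section~\ref{sec:prelim} sets up characteristics on each
side of the interface. The smoothing theorem is proved in
Sections~\ref{sec:refr} and~\ref{sec:proof}, with the help of the calculus
inequalities of Appendix~\ref{app}. It does not depend on the remaining parts:
Section~\ref{sec:data} treats $BV^s$ initial data, and Section~\ref{sec:opt}
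deals with optimality.

\subsection{The smoothing effect for a single flux}

\begin{definition}[{\bf The space $BV^s$}, see \cite{BGJ}]
For $0<s\le1$ and a function $u$ on an interval $I$, let
\[
TV^s(u,I)=\sup\Big\{\sum_{i=1}^{n}|u(x_i)-u(x_{i-1})|^{1/s}\ :\
x_0<\dots<x_n\text{ in }I\Big\}.
\]
We write $u\in BV^s(I)$ when this is finite, and $TV=TV^1$.
\end{definition}

When $f=g$, the speed $f'(u(\cdot,t))$ has locally bounded variation for $t>0$,
by the work of Lax \cite{Lax} and Ole\u{\i}nik \cite{Ol}. If $(f')^{-1}$ is
H\"older continuous with exponent $1/p$, then $u(\cdot,t)\in BV^{1/p}_{loc}$, as
shown by Bourdarias, Gisclon and Junca \cite{BGJ}. For power-law fluxes this
exponent is sharp \cite{GGJJ}.

\subsection{Earlier results for a discontinuous flux}

The regularity theory for \eqref{eq} was built on the explicit formula of
\cite{AG}. Bounds on the total variation under additional assumptions are given
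in \cite{ADGG,G15,G16}, and the first two of these papers report examples of
blow-up. For general bounded data and $\min f\ne\min g$, Ghoshal, Junca and
Parmar \cite{GJP} obtained the $BV^s$ smoothing effect which is our subject.
They later treated the case $\min f=\min g$ \cite{GJP2}. For uniformly convex
fluxes, Ancona and Chiri \cite{AC} and Ancona and Talamini \cite{AT} described
attainable profiles by inequalities of Ole\u{\i}nik type, and a $BV$ bound on
the flux of the solution is deduced from this description in \cite{AT}.

\subsection{Two questions on the smoothing effect}

The proof in \cite{GJP} starts from the explicit formula, with its four
separating curves and three configurations. It estimates the traces in time,
carries these estimates across the interface, and combines them with spatial
estimates in each configuration.

\begin{question}
Can the smoothing effect be read directly from Definition~\ref{def:sol}?
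\end{question}

\begin{question}
What is the best exponent?
\end{question}

We answer the first question without a representation formula, without
estimates on the traces, and without a classification of configurations. Follow
a characteristic backward from $(x,t)$. If it crosses the interface, one of its
two legs lasts at least $t/2$. Since characteristics do not cross, the speed of
that leg has bounded variation in $x$, and $u$ is a H\"older function of this
speed.

Several ingredients are borrowed. The cut at time $t/2$ and the H\"older
inequalities of the appendix come from \cite{GJP}. The fact that minimizing paths
have no corners is classical in the calculus of variations. The refraction and
ordering of characteristics are known from \cite{AG}; see also \cite{AC,AT}, and
\cite{IMZ} for the related Hamilton--Jacobi theory on a junction. Our
contributions are the short derivation of these last facts from \eqref{iec}
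(Lemma~\ref{lem:refr}), the reduction of the theorem to that lemma, and the
answer to the second question.

\section{Main Results}\label{sec:main}

In all that follows, $f,g\in C^2(\R)$ are strictly convex and attain their
minima, at $\theta_f$ and $\theta_g$. We assume the \emph{non-degeneracy
condition}: there are $p,q\ge1$ such that on each compact set, for some $c>0$,
\begin{equation}\label{nd}
|f'(k)-f'(l)|\ge c|k-l|^p,\qquad |g'(k)-g'(l)|\ge c|k-l|^q .
\end{equation}
As in \cite{GJP}, the fluxes are called \emph{restricted} if in addition
\begin{equation}\label{restr}
f''>0\text{ on }\R\setminus\{\theta_f\},\qquad
g''>0\text{ on }\R\setminus\{\theta_g\},
\end{equation}
and we set
\[
(\gamma,\nu)=\Big(\frac1{q+1},\frac1p\Big)\ \text{ if }\min f<\min g,\qquad
(\gamma,\nu)=\Big(\frac1{p+1},\frac1q\Big)\ \text{ if }\min f>\min g .
\]
We denote by $u$ the entropy solution, taken left-continuous in $x$ for $t>0$.
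The letters $C,c$ stand for positive constants that depend only on $f$, $g$,
$\|u_0\|_\infty$ and the exponents.

The main theorem is the following one. It consists of Theorems~2.1 and~2.3 of
\cite{GJP}.

\begin{theorem}[{\bf Smoothing effect for bounded data}]\label{th:main}
Assume $\min f\neq\min g$ and $u_0\in L^\infty(\R)$. Let $s=\min(\gamma,\nu)$ if
the fluxes are restricted, and $s=\gamma\nu$ otherwise. Then, for all $t,M>0$,
\begin{equation}\label{est}
TV^s(u(\cdot,t),[-M,M])\le C\Big(1+\frac Mt\Big).
\end{equation}
\end{theorem}

The same method gives Theorems~2.2 and~2.4 of \cite{GJP}.

\begin{theorem}[{\bf Smoothing effect for fractional $BV$ data}]\label{th:data}
Assume $\min f\neq\min g$ and $u_0\in BV^{s_0}(\R)$, $0<s_0\le1$. Let
$s=\min(\gamma,\max(\nu,s_0))$ if the fluxes are restricted, and
$s=\gamma\max(\nu,s_0)$ otherwise. Then, for all $t,M>0$,
\[
TV^s(u(\cdot,t),[-M,M])\le C\Big(1+\frac Mt+TV^{s_0}(u_0,\R)\Big).
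\]
\end{theorem}

One more argument yields the exponent which holds without an interface. Neither
\eqref{restr} nor any condition on the minima is needed. For $\min f=\min g$
this exponent is due to \cite{GJP2}.

\begin{theorem}[{\bf No loss at the interface}]\label{th:sharp}
For every $u_0\in L^\infty(\R)$, estimate \eqref{est} holds with
$s=\min(1/p,1/q)$. In particular, $u(\cdot,t)\in BV_{loc}(\R)$ for all $t>0$ if
$f$ and $g$ are uniformly convex.
\end{theorem}

\begin{remark}
Theorem~\ref{th:sharp} shows that the optimality statement
\cite[Theorem~2.6]{GJP} fails for $C^2$ fluxes. It also conflicts with blow-up
examples of \cite{ADGG,G15}. We return to this in Section~\ref{sec:compare}.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

The interface condition plays no role in this section. By the conservation law
there is a locally Lipschitz function $v$ on $\R\times[0,\infty)$ with
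\[
v_x=u,\qquad v_t=-F(x,u),\qquad v_x(\cdot,0)=u_0 .
\]
Let $Q_f=\{x\ge0,\,t\ge0\}$ and $Q_g=\{x\le0,\,t\ge0\}$, and let $h$ be $f$ or
$g$. The Legendre transform $h^*(\xi)=\sup_k(k\xi-h(k))$ is $C^1$ and strictly
convex on the open interval $h'(\R)$. For $A=(y,t')$ and $B=(x,t)$ with $t'<t$,
put
\[
S_h(A,B)=(t-t')\,h^*(\xi),\qquad\text{where }\xi=\frac{x-y}{t-t'}
\text{ is the speed of }[A,B].
\]
If $\xi=h'(k)$, then $(h^*)'(\xi)=k$ and $h^*(\xi)=k\xi-h(k)$, so that
\begin{equation}\label{grad}
\nabla_BS_h=-\nabla_AS_h=(k,-h(k)).
\end{equation}
We have $v_t+\xi v_x=\xi u-h(u)\le h^*(\xi)$ almost everywhere in $Q_h$.
Integrating along almost every segment of speed $\xi$ and using the continuity
of $v$, we obtain
\begin{equation}\label{dom}
v(B)-v(A)\le S_h(A,B)\qquad\text{for }A,B\in Q_h .
\end{equation}

\begin{definition}[{\bf Characteristic}]
An $h$-characteristic with state $k$ is a segment $[A,B]\subset Q_h$ of speed
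$h'(k)$ for which \eqref{dom} is an equality. It starts at $A$ and ends at $B$.
\end{definition}

Since $S_h$ is additive along a line, subsegments of $h$-characteristics are
$h$-characteristics, and so is the union of two consecutive ones with the same
speed. By continuity, so is a nondegenerate limit of $h$-characteristics with
bounded states.

We quote two classical results for the equation $U_t+h(U)_x=0$ with bounded data
at a time $t_0$.
\begin{itemize}
\item \emph{Local uniqueness} \cite{Kr}. Two bounded Kru\v{z}kov solutions which
agree on an interval at time $t_0$ agree in the domain of determinacy of that
interval.
\item \emph{The Lax--Ole\u{\i}nik formula} (\cite{Lax,Ol},
\cite[Section~11.4]{Daf}). Let $U$ be the Kru\v{z}kov solution on the whole line,
with $V_x=U$ and $V_t=-h(U)$. For $t>t_0$, the function $U(\cdot,t)$ has
one-sided limits everywhere,
$V(x,t)=\min_y\{V(y,t_0)+S_h((y,t_0),(x,t))\}$, and the minimum is attained at
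$y=x-(t-t_0)h'(U(x-,t))$.
\end{itemize}
Given $x\ne0$ and $t>0$, apply them to the data $u(\cdot,t_0)$ with $t-t_0$ small.
We find that $u(\cdot,t)$ has one-sided limits at $x$, and that a short
characteristic with state $u(x,t)=u(x-,t)$ ends at $(x,t)$.

\begin{lemma}[Characteristics on one side]\label{lem:char}
Let $N=\|u_0\|_\infty$ and $\Phi=\max\{f(\pm N),g(\pm N)\}$.
\begin{enumerate}
\item[(a)] There are no corners: two $h$-characteristics $[A,B]$ and $[B,D]$ have
the same speed.
\item[(b)] Each point $(x,t)$ with $x\neq0$, $t>0$ is the end of a characteristic
with state $u(x,t)$ which starts on the interface or on the initial line.
\item[(c)] If an $h$-characteristic with state $k$ starts at $(y,0)$, then
$h(k)\le\Phi$. If moreover $y\ne0$ and $u_0(y\pm)$ exist, then
$u_0(y-)\le k\le u_0(y+)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise strict convexity gives
$v(D)-v(A)=S_h(A,B)+S_h(B,D)>S_h(A,D)$, contrary to \eqref{dom}.

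(b) Take the longest characteristic with state $u(x,t)$ ending at $(x,t)$. If it
started in the interior of $Q_h$, another characteristic would end at its
starting point and would extend it, by (a).

(c) Let $B$ be its end. By \eqref{dom}, $y$ minimizes $v(z,0)+S_h((z,0),B)$ among
the $z$ with $(z,0)\in Q_h$. By \eqref{grad}, the second term has derivative $-k$
at $y$. This gives the last assertion. If $h'(k)>0$, then $z$ may be moved to the
right of $y$, so $\theta_h<k\le N$. Likewise $-N\le k<\theta_h$ if $h'(k)<0$.
Otherwise $k=\theta_h$. In each case $h(k)\le\Phi$.
\end{proof}

We shall use two evident properties of functions bounded by $C$. First,
$TV^s\le C\,TV^{s'}$ for $s\le s'$. Second, if an interval is cut into two
intervals $I$ and $I'$, then
$TV^s(u,I\cup I')\le TV^s(u,I)+TV^s(u,I')+C$, because at most one increment of a
subdivision straddles the cut.

\section{Proof of main results}

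For $\lambda>0$, the function $u(\lambda x,\lambda t)$ is an entropy solution,
and its initial data have the same norm and variations as $u_0$. So we may take
$t=1$, with $M/t$ in place of $M$. Also, $-u(-x,t)$ is an entropy solution with
flux $g(-\,\cdot)$ on the right and $f(-\,\cdot)$ on the left, and this change
preserves $\gamma$ and $\nu$. So it is enough to estimate the variation of
\[
u(x):=u(x,1)\qquad\text{on }(0,M],
\]
and to bound $|u(x)|$ by $C$, provided that we allow both orders of the minima.

\subsection{Refraction at the interface}\label{sec:refr}

For $x>0$, let $\Gamma_x$ be the characteristic ending at $(x,1)$ given by
Lemma~\ref{lem:char}(b). Let $a(x)=f'(u(x))$ be its speed and $\tau(x)\in[0,1)$
its starting time. If $\tau(x)>0$, it starts on the interface, and
$a(x)=x/(1-\tau(x))>0$.

Let $x_1<x_2$. As there are no corners, $\Gamma_{x_1}$ and $\Gamma_{x_2}$ can meet
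only at a common starting point. Hence $\tau$ is non-increasing. Comparing the
positions of the two segments at time $\tau(x_1)$ gives Ole\u{\i}nik's inequality
\begin{equation}\label{ol}
a(x_2)-a(x_1)\le\frac{x_2-x_1}{1-\tau(x_1)} .
\end{equation}

Put $m=\max(\min f,\min g)$. To a state $k\ge\theta_f$ with $f(k)\ge m$ we
associate the state $\hat k$ which carries the same flux toward the interface
from the left, and its speed:
\[
\hat k\ge\theta_g,\qquad g(\hat k)=f(k),\qquad \beta(k)=g'(\hat k)\ge0 .
\]

\begin{lemma}[Refraction]\label{lem:refr}
On the interval $\{\tau>0\}$ we have $f(u(x))\ge m$, so that $b(x)=\beta(u(x))$
is defined there. If $b(x)>0$, the segment from $(-\tau(x)b(x),0)$ to
$(0,\tau(x))$ is a $g$-characteristic. The function $\tau b$ is non-increasing.
\end{lemma}

\begin{proof}
\emph{Step 1: the entropy condition.} Let $G$ consist of $0$ and of the times
$t>0$ such that some characteristic joins the initial line to $(0,t)$. The states
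of these characteristics are bounded, by Lemma~\ref{lem:char}(c), so $G$ is
closed. Let $w(t)=v(0,t)$. Integrating $v_t=-F(x,u)$ in time and letting
$x\to0\pm$, we get
\[
-w'(t)=f(u^+(t))=g(u^-(t))\ge m\qquad\text{for a.e. }t .
\]
If the inequality is strict, neither $f'(u^+)$ nor $g'(u^-)$ vanishes, and
\eqref{iec} gives $f'(u^+)<0$ or $g'(u^-)>0$. On the corresponding side, for
small $|x|$, the characteristic of Lemma~\ref{lem:char}(b) ending at $(x,t)$ moves
toward the interface. It therefore starts on the initial line, and letting
$x\to0$ shows that $t\in G$. Thus
\begin{equation}\label{w}
w'\le-m\ \text{ a.e.},\qquad w'=-m\ \text{ a.e. outside }G .
\end{equation}

\emph{Step 2: the outgoing leg.} Suppose $\tau(x)>0$. By \eqref{dom},
\begin{equation}\label{min}
t\longmapsto w(t)+S_f\big((0,t),(x,1)\big)\quad\text{is minimal at }t=\tau(x).
\end{equation}
By \eqref{grad}, the second term has derivative $f(u(x))$ there. Increasing $t$
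and using \eqref{w}, we obtain $f(u(x))\ge m$.

Let $\rho(x)$ be the largest element of $G\cap[0,\tau(x)]$. If $\rho(x)<\tau(x)$,
then $w$ has slope $-m$ between these two times, and decreasing $t$ in
\eqref{min} gives $f(u(x))=m$. Since $a(x)>0$, this value exceeds $\min f$, and so
$m=\min g=-g^*(0)$. Therefore
\begin{equation}\label{wait}
\rho(x)<\tau(x)\ \Longrightarrow\ b(x)=0\ \text{ and }\
\{0\}\times[\rho(x),\tau(x)]\text{ is a $g$-characteristic}.
\end{equation}

\emph{Step 3: the incoming leg.} Let $0<x_1\le x_2$ with $\tau(x_2)>0$, and write
$\tau_i,\rho_i,b_i$ for the values at $x_i$. We may assume $b_2>0$, since
otherwise $\tau_2b_2\le\tau_1b_1$ is trivial. By \eqref{wait}, $\tau_2\in G$, so
$\rho_1\ge\tau_2>0$. Take a characteristic from a point $A$ of the initial line to
$(0,\rho_1)$. If it were an $f$-characteristic, it would have speed $\le0$ and
would meet $\Gamma_{x_2}$ at a time in $[\tau_2,\rho_1]$, forming a corner. So it
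is a $g$-characteristic. By \eqref{wait} and Lemma~\ref{lem:char}(a), it extends up
to $(0,\tau_1)$.

Let $k$ be its state; note that $g'(k)\ge0$. We have
$w(t)\le v(A)+S_g(A,(0,t))$, with equality at $t=\tau_1$. By \eqref{min},
\[
t\longmapsto S_g\big(A,(0,t)\big)+S_f\big((0,t),(x_1,1)\big)
\]
is then minimal at $\tau_1$, and \eqref{grad} gives $g(k)=f(u(x_1))$. So the
characteristic has speed $b_1$, and $A=(-\tau_1b_1,0)$. The choice $x_1=x_2$ proves
the second assertion of the lemma.

Finally, if $\tau_1=\tau_2$, the same characteristic serves for $x_1$ and $x_2$, so
$b_1=b_2$. If $\tau_1>\tau_2$ and $\tau_1b_1<\tau_2b_2$, the two
$g$-characteristics meet at a time in $(0,\tau_2]$ and form a corner. Hence
$\tau_2b_2\le\tau_1b_1$.
\end{proof}

The lemma contains the maximum principle that we need. Indeed, either
$f(u(x))=\min g$, or $f(u(x))$ is the flux of the state of a characteristic that
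starts on the initial line. By Lemma~\ref{lem:char}(c), $f(u(x))\le\Phi$ for all
$x>0$. Since $f$ and $g$ tend to $+\infty$ at $\pm\infty$, the functions $u$, $a$
and $b$ are bounded by $C$.

\subsection{Smoothing effect for bounded data}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Cut $(0,M]$ into the two intervals $I_1=\{\tau>1/2\}$ and $I_2=\{\tau\le1/2\}$.
On $I_1$, the function $b=(\tau b)\cdot(1/\tau)$ is a product of two monotone
functions bounded by $C$. On $I_2$, the function $a(x)-2x$ is non-increasing, by
\eqref{ol}. Hence
\[
TV(b,I_1)\le C,\qquad TV(a,I_2)\le C+4M .
\]
By \eqref{nd}, $|u(x)-u(x')|^p\le C|a(x)-a(x')|$. On $I_1$,
Lemma~\ref{lem:holder} gives $|u(x)-u(x')|^r\le C|b(x)-b(x')|$, where
\[
r=\begin{cases}
q&\text{if }\min f<\min g,\\
p+1&\text{if }\min f>\min g\text{ and the fluxes are restricted},\\
q(p+1)&\text{otherwise.}
\end{cases}
\]
Therefore
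\begin{equation}\label{two}
TV^{1/r}(u,I_1)\le C,\qquad TV^{1/p}(u,I_2)\le C(1+M).
\end{equation}
In each case $s\le\min(1/r,1/p)$, and \eqref{est} follows.
\end{proof}

\subsection{Extension to fractional $BV$ data}\label{sec:data}

\begin{proof}[Proof of Theorem \ref{th:data}]
By Theorem~\ref{th:main} we may assume $s_0>\nu$, and then $s\le s_0$. If
$\min f>\min g$ and the fluxes are restricted, \eqref{two} already gives the
exponent $1/(p+1)=\gamma\ge s$ on $(0,M]$.

In the other cases, cut $(0,M]$ into four intervals:
\[
\{\tau>0,\ b>0\},\quad\{\tau>0,\ b=0\},\quad
\{\tau=0,\ a(x)=x\},\quad\{\tau=0,\ a(x)<x\}.
\]
On the second $u$ is constant, and on the third it is monotone. Put
$(k,y)=(\hat u,-\tau b)$ on the first and $(k,y)=(u,x-a)$ on the fourth. On each of
these two, $y$ is non-decreasing and does not vanish, $k$ is non-decreasing where
$y$ is constant, and $u_0(y-)\le k\le u_0(y+)$ by Lemma~\ref{lem:char}(c).

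It follows that $TV^{s_0}(k)\le TV^{s_0}(u_0,\R)$ on each. Indeed, on a
subdivision write $k_i=(1-\lambda_i)u_0(y_i-)+\lambda_iu_0(y_i+)$, with
$\lambda_i\in[0,1]$ non-decreasing among equal $y_i$. Then $(k_i)$ is the average
over $\lambda\in(0,1)$ of the sequence equal to $u_0(y_i+)$ when
$\lambda<\lambda_i$ and to $u_0(y_i-)$ otherwise. Each such sequence lists
one-sided limits of $u_0$ in their natural order, so Jensen's inequality gives the
claim.

This settles the fourth interval. On the first, Lemma~\ref{lem:holder}(i) turns
the bound for $\hat u$ into a bound for $u$, with exponent $s_0$ if
$\min f<\min g$, and $s_0/(p+1)=\gamma s_0$ if $\min f>\min g$.
\end{proof}

\section{The optimal exponent}\label{sec:opt}

\subsection{Removing the loss at the interface}

On $I_1$ we have used only the incoming leg. We now use the outgoing leg as well:
a slow characteristic needs a long time to reach $x$, and this improves
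\eqref{ol}. Write $\sigma=1-\tau$, so that $\sigma$ is non-decreasing and
$x=a\sigma$ on $I_1$. For $x_1<x_2$ in $I_1$, Lemma~\ref{lem:refr} gives
$b(x_2)\le b(x_1)\tau(x_1)/\tau(x_2)$, and hence
\begin{equation}\label{bup}
b(x_2)-b(x_1)\le C\big(\sigma(x_2)-\sigma(x_1)\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
Now let $r=\max(p,q)$. Section~\ref{sec:refr} and the estimate on $I_2$ in
\eqref{two} use no condition on the minima, so it remains to prove that
$TV^{1/r}(u,I_1)\le C$. Let $k<l$ be two values of $u$ on $I_1$. By convexity,
\eqref{flux} and the bound $f''\le C$,
\begin{align}
f'(k)(l-k)\le f(l)-f(k)&\le C(\beta(l)-\beta(k))^{1/r},\label{i1}\\
f'(l)^2-f'(k)^2=\int_k^l2f'f''&\le C(\beta(l)-\beta(k))^{1/r}.\label{i2}
\end{align}
Define
\[
J=\{x\in I_1:\ a(z)\ge\sigma(x)^{1/r}\text{ for all }z\in(0,x]\}.
\]
This is an initial subinterval of $I_1$, possibly empty.

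\emph{Estimate on $I_1\setminus J$.} For $x$ in this interval there is $z\le x$
with $a(z)<\sigma(x)^{1/r}$. By \eqref{i2} and \eqref{bup},
\[
a(x)^2\le a(z)^2+C\big(b(x)-b(z)\big)_+^{1/r}\le C\sigma(x)^{1/r}.
\]
Thus $x=a\sigma\le C\sigma^{1+1/(2r)}$, that is, $1/\sigma(x)\le Cx^{-\kappa}$ with
$\kappa=2r/(2r+1)<1$. Summing \eqref{ol} over finer and finer subdivisions, we get
$a(x_2)-a(x_1)\le C\int_{x_1}^{x_2}z^{-\kappa}\,dz$ for $x_1<x_2$ in
$I_1\setminus J$. Since $|a|\le C$ and $I_1\subset(0,C]$, we obtain
$TV(a,I_1\setminus J)\le C$. By \eqref{nd}, $TV^{1/r}(u,I_1\setminus J)\le C$.

\emph{Estimate on $J$.} Take $x_0<\dots<x_n$ in $J$, and put $u_i=u(x_i)$,
$b_i=b(x_i)$ and $\delta=\sigma(x_n)$. All the speeds $a(x_i)$ are at least
$\delta^{1/r}$. So \eqref{i1} and \eqref{bup} give
\begin{equation}\label{onJ}
|u_i-u_j|^r\le\frac C\delta\,|b_i-b_j|,\qquad
\sum_i(b_{i+1}-b_i)_+\le C\delta .
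\end{equation}
We subtract the running minimum, as in Skorokhod's reflection. Let
\[
\mu_i=\min_{j\le i}u_j,\qquad e_i=u_i-\mu_i,\qquad E_i=b_i-\beta(\mu_i).
\]
Since $\beta$ is increasing, $E_0=0$ and $E_{i+1}=(E_i+b_{i+1}-b_i)_+$. Therefore
\[
\sum_i|E_{i+1}-E_i|\le2\sum_i(E_{i+1}-E_i)_+
\le2\sum_i(b_{i+1}-b_i)_+\le C\delta .
\]
Moreover $|e_{i+1}-e_i|^r\le C|E_{i+1}-E_i|/\delta$. If $\mu_{i+1}=\mu_i$, this is
\eqref{onJ} for the values $u_i$ and $u_{i+1}$. If not, then $e_{i+1}=E_{i+1}=0$,
and it is \eqref{onJ} for the values $u_i$ and $\mu_i$. Hence
$\sum_i|e_{i+1}-e_i|^r\le C$. As $(\mu_i)$ is monotone and bounded by $C$, we
conclude that $\sum_i|u_{i+1}-u_i|^r\le C$.
\end{proof}

The exponent $\min(1/p,1/q)$ cannot be raised in general. By finite speed of
propagation, the examples of \cite{GGJJ} for a single power-law flux can be placed
far from the interface, on either side.

\subsection{Comparison with the counter-examples}\label{sec:compare}

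Theorem~2.6 of \cite{GJP} asserts, for $q=1$ and every $\varepsilon>0$, the
existence of a solution which is not in $BV_{loc}^{1/(p+1)+\varepsilon}$ at some
positive time. Its proof uses the $C^2$ fluxes $f(u)=|u|^{p+1}$ and $g(u)=u^2-1$,
for which Theorem~\ref{th:sharp} gives $BV_{loc}^{1/p}$. The construction starts
from an increasing sequence $t_k\to1$ such that
\[
1-t_{2k+1}=k^{-\eta}(1-t_{2k}),\qquad t_{2k+2}-t_{2k+1}=k^{-\lambda},
\]
with $\eta>0$ and $\lambda>1$. No such sequence exists. The first relation forces
$1-t_{2k+1}=O((k!)^{-\eta})$, while the second gives
$1-t_{2k+1}\ge k^{-\lambda}$.

Theorem~\ref{th:sharp} is also incompatible with the infinite total variation at
positive times reported in \cite{G15} for $f(u)=(u-1)^2-1$ and $g(u)=u^2$. The same
applies to the example of \cite{ADGG}, insofar as its fluxes are $C^2$ and uniformly
convex. We rely here on the statements recalled in \cite{G16}. We have not examined
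those two constructions and do not claim to locate an error in them.

In view of this conflict, we add a direct check in the quadratic case. It uses only
the relation $x=a\sigma$ and the monotonicity of $\tau$ and $\tau b$, which are also
part of the known description of the solution \cite{AG},
\cite[Theorem~3.1 and Proposition~5.1]{GJP}. Let $f(u)=u^2$ and $g(u)=u^2-1$, so
that $b^2=a^2+4$. Take $x_1<x_2$ in $I_1$ with $a_1<a_2$, and put $d=x_2-x_1$. From
$x=a\sigma$ we get
\[
a_2-a_1\le\frac d{\sigma_2}=\frac{a_2\,d}{x_2},\qquad
\sigma_2-\sigma_1\le\frac d{a_2}.
\]
By \eqref{bup}, $a_2(a_2-a_1)\le b_2^2-b_1^2\le Cd/a_2$. Hence
\[
(a_2-a_1)^3\le\Big(\frac{a_2\,d}{x_2}\Big)^2\,\frac{Cd}{a_2^2}
=\frac{Cd^3}{x_2^2}.
\]
Thus $u_x\le Cx^{-2/3}$ on $I_1$. This bound is integrable at $0$, so $u$ has
bounded variation up to the interface. Note that our results concern the variation
in $x$; they do not assert that the traces $u^\pm$ have bounded variation in $t$.

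\appendix
\section{H\"older inequalities across the interface}\label{app}

These inequalities are versions of those in \cite[Appendix~A]{GJP}.

\begin{lemma}\label{lem:holder}
Let $\theta_f\le k<l$ with $m\le f(k)<f(l)\le\Phi$. Then
\begin{equation}\label{flux}
f(l)-f(k)\le C(\hat l-\hat k)\le C\big(\beta(l)-\beta(k)\big)^{1/q}.
\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] $(l-k)^{p+1}\le C(\hat l-\hat k)$, and $l-k\le C(\hat l-\hat k)$ if
$\min f<\min g$;
\item[(ii)] $\hat l-\hat k\le C(\beta(l)-\beta(k))$ if $\min f>\min g$ and the
fluxes are restricted.
\end{enumerate}
\end{lemma}

\begin{proof}
All four states are bounded by $C$, and $f(l)-f(k)=g(\hat l)-g(\hat k)$. So
\eqref{flux} follows from the local Lipschitz continuity of $g$ and from
\eqref{nd}. For $z\in[k,l]$ we have $f'(z)\ge f'(z)-f'(k)\ge c(z-k)^p$. If
$\min f<m$, then $z$ stays away from $\theta_f$, and $f'(z)\ge c$. Integrating over
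$[k,l]$ and using \eqref{flux} gives (i). If $\min g<m$, then $[\hat k,\hat l]$
stays away from $\theta_g$, so $g''\ge c$ there by \eqref{restr}. This gives (ii).
\end{proof}

\end{document}
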